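\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage{enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\var}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\sL}{\mathsf L}
\newcommand{\sG}{\mathsf G}
\newcommand{\sB}{\mathsf B}
\newcommand{\fa}{\mathfrak a_u}
\newcommand{\Hu}{\mathcal H_u}
\newcommand{\cQ}{\mathcal Q}
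\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Xr}{\mathcal X_r}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bfseries Generic nondegeneracy and Morse inequalities for singular $N$-mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the solutions of singular Dirichlet $N$-mean field equations in dimension $N\ge3$, where the operator degenerates on the critical set of the solution. We show that the inverse of the $p$-Laplacian, $p>2$, is Fr\'echet differentiable at every positive right-hand side. From this we deduce that all solutions are nondegenerate for almost every weight and, when the weight is fixed, for almost every domain. At nonresonant parameters there are then finitely many solutions, the Leray--Schauder degree is their signed count, and the Morse inequalities hold. For nonnegative exponents and a generic domain with a cavity, the resulting lower bound grows faster than any power of the mass, even if the degree vanishes. The genericity theorem also covers positive solutions of $p$-Laplace equations with a positive nonlinearity.
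\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}
Let $\Om\subset\R^N$, $N\ge3$, be a smooth bounded domain, and let $P=\{y_1,\dots,y_m\}$ be a finite, possibly empty, subset of $\Om$. This paper is about the number of solutions of the singular $N$-mean field equation
\be\label{maineq}
 -\Delta_Nu=\rho\,\frac{He^u}{\int_\Om He^u}\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om .
\ee
Here $\rho>0$ and $H=h\omega$, where
\be\label{eq:data}
 \omega(x)=\prod_{i=1}^m|x-y_i|^{N\alpha_i},\qquad \alpha_i>-1,\qquad 0<h\in C^1(\bOm).
\ee

In dimension two, the theory of this equation has three parts. The Leray--Schauder degree was studied by Li \cite{L99} and computed by Chen--Lin \cite{CL03,CL15}. Barycenter spaces, used by Djadli--Malchiodi \cite{DM08} and, with weights, by Carlotto--Malchiodi \cite{CM12}, give existence also when the degree is zero. Finally, transversality shows that the energy is a Morse function for generic data, so that the homology of barycenter spaces bounds the number of solutions from below. This last step is due to De Marchis \cite{DM10}; see \cite{BDM11,B15} for singular equations and systems.

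For $N\ge3$ the first two parts are now available. Esposito--Morlando \cite{EM15} proved compactness and existence when $P=\varnothing$. Ahmedou--Tang--Wang \cite{ATW26} computed the degree for nonpositive exponents. Ahmedou--Hu--Wang--Zhang \cite{AHWZ26} computed it for all exponents, and showed that the homology of a weighted barycenter space injects into that of the low sublevels. Each of these theorems produces one solution. As explained in \cite[Remark~3.2]{AHWZ26}, a count of solutions needs a Fredholm theory and generic nondegeneracy. Both are left open there, as is the differentiability of $(-\Delta_N)^{-1}$.

The obstacle is common to all equations involving the $p$-Laplacian with $p>2$. Every solution has critical points, the linearized operator degenerates there, and little is known about the critical set. The natural space for the linearization therefore changes with the solution. This prevents the use of the Sard--Smale theorem \cite{S65} and of the genericity results built on it, such as those of Saut--Temam \cite{ST79}.

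The linearized operator at a fixed solution has been studied by Tak\'a\v c \cite{T02}, Damascelli--Sciunzi \cite{DS04} and Castorina--Esposito--Sciunzi \cite{CES11}, who proved weighted embeddings and a spectral theory. Cingolani--Degiovanni--Sciunzi \cite{CDS24} estimated critical groups by Morse indices in weighted spaces. Radial solutions are treated in \cite{AP04,CEL26,DDGL26}. For regularized operators, which do not degenerate, Casas--Fern\'andez \cite{CF93} differentiated the solution map and Cingolani--Vannella \cite{CV07} proved perturbation theorems of Marino--Prodi type. To our knowledge, no generic nondegeneracy theorem is available for the $p$-Laplacian itself on general domains. Two questions thus arise.
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=3.2em]
\item Does \eqref{maineq} have a Fredholm linearization, and are its solutions nondegenerate for most data?
\item How many solutions are forced by the degree and by the topology of barycenter spaces?
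\end{enumerate}

Our answer to (Q1) holds for a general exponent $p>2$. We assume throughout that either $p=N$, or $P=\varnothing$; in the second case $N=2$ is allowed. Put
\[
 E=W^{1,p}_0(\Om),\qquad \sL=L^2(\Om,\omega\,dx),
\]
and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $\sL$. The space $E$ embeds compactly in $\sL$. For $g\in\sL$, let $Kg\in E$ be the weak solution of $-\Delta_pu=g\omega$. We call $g$ \emph{admissible} if it is bounded and has a positive essential infimum on every compact subset of $\Om$. For $u=Kg$, set
\[
 A_u=|\nabla u|^{p-2}I+(p-2)|\nabla u|^{p-4}\nabla u\otimes\nabla u,\qquad
 \fa(\phi,\psi)=\int_\Om A_u\nabla\phi\cdot\nabla\psi,
\]
with $A_u=0$ where $\nabla u=0$. Let $\Hu$ be the completion of $C_c^\infty(\Om)$ for the form $\fa$.

\begin{thm}\label{thm:diff}
Let $g$ be admissible and $u=Kg$. Then $\Hu$ embeds compactly in $\sL$, and $K:\sL\to\sL$ is Fr\'echet differentiable at $g$. The derivative is the compact self-adjoint operator $\sG_u$ determined by
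\[
 \sG_u\eta\in\Hu,\qquad \fa(\sG_u\eta,\psi)=(\eta,\psi)\quad\text{for all }\psi\in\Hu .
\]
\end{thm}

\begin{rem}
No smoothness of $g$ and no information on the critical set of $u$ are required. Some assumption on $g$ is necessary: since $K(tg)=t^{1/(p-1)}Kg$ for $t>0$, the map $K$ is not differentiable at zero.
\end{rem}

Let $u\in W^{1,N}_0(\Om)$ solve \eqref{maineq}, and let $f$ denote the right-hand side. Then $u$ is bounded, so $g=f/\omega$ is admissible. Put
\[
 \sB_u\phi=g\Big(\phi-\frac1\rho\int_\Om f\phi\Big).
\]
The form $\fa(\phi,\psi)-(\sB_u\phi,\psi)$ is the second variation at $u$ of the energy
\[
 J_\rho(v)=Q(v)-\rho\ln\int_\Om He^v,\qquad Q(v)=\frac1N\int_\Om|\nabla v|^N .
\]
We say that $u$ is \emph{nondegenerate} if this form has trivial kernel in $\Hu$. Equivalently, the Fredholm operator $\Id-\sG_u\sB_u$ is invertible on $\sL$. The \emph{Morse index} $\ind(u)$ is the largest dimension of a subspace of $\Hu$ on which the form is negative definite. It is finite by Theorem~\ref{thm:diff}.

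To give a meaning to ``almost all data'', equip $\cT=[-1,1]^{\N}$ with the product topology and the product of the normalized Lebesgue measures. Extend $h$ to a positive $C^1$ function on $\R^N$. We consider two types of families $(\Om_\si,h_\si)$, $\si\in\cT$.
\begin{enumerate}[leftmargin=2.6em]
\item[(W)] The domain is fixed, and $h_\si=h\exp(\sum_j\si_j\zeta_j)$. The functions $\zeta_j\in C^\infty(\bOm)$ span a dense subspace of $C(\bOm)$, and $\sum_j\|\zeta_j\|_{C^l}<\infty$ for every $l$.
\item[(D)] The weight is fixed, and $\Om_\si=\Phi_\si(\Om)$ with $\Phi_\si=\Id+\sum_j\si_jV_j$. The fields $V_j\in C_c^\infty(\R^N;\R^N)$ vanish on a fixed neighborhood of $P$, and their restrictions span a dense subspace of $C(\pa\Om;\R^N)$. Moreover, $\sum_j\|V_j\|_{C^l}<\infty$ for every $l$, and $\sum_j\|DV_j\|_{L^\infty}\le\frac14$.
\end{enumerate}
Families of both types exist through any given data. A subset of $\cT$ of full measure contains points arbitrarily close to zero, and these correspond to $C^\infty$-small perturbations.

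\begin{thm}\label{thm:generic}
Fix a family of type \textup{(W)} or \textup{(D)}, and let $\rho>0$. For almost every $\si$, all solutions of \eqref{maineq} with data $(\Om_\si,h_\si)$ are nondegenerate. Moreover, for almost every $\si$ this holds for almost every $\rho$.
\end{thm}

The type (D) includes the equation with $H\equiv1$, in which the domain is the only datum.

To answer (Q2), we recall some notation from \cite{AHWZ26}. Put
\[
 c_N=|\mathbb S^{N-1}|\Big(\frac{N^2}{N-1}\Big)^{N-1},\qquad \beta_i=(1+\alpha_i)^{N-1},\qquad r=\frac\rho{c_N}.
\]
The parameter $\rho$ is \emph{nonresonant} if $r$ is not a nonnegative integer plus a sum of $\beta_i$ over distinct indices. The Leray--Schauder degree $d_\rho$ is then defined, and it is given explicitly in \cite[Theorem~1.1]{AHWZ26}. Give the point $y_i$ weight $\beta_i$ if $\alpha_i<0$, and give all other points of $\bOm$ weight one. Let $\Xr$ be the space of finitely supported probability measures on $\bOm$ whose support has total weight less than $r$. We use homology with coefficients in a field $\F$, with $\widetilde H_{-1}(\varnothing)=\F$, and write $J^a=\{J\le a\}$.

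\begin{thm}\label{thm:morse}
Let $\rho$ be nonresonant, and suppose that all solutions of \eqref{maineq} are nondegenerate. Then there are finitely many solutions, and
\be\label{eq:count}
 d_\rho=\sum_u(-1)^{\ind(u)} .
\ee
For all large $L$ there is a polynomial $R$ with nonnegative integer coefficients such that
\be\label{eq:morse}
 \sum_ut^{\ind(u)}=\sum_{j\ge0}\dim\widetilde H_{j-1}(J_\rho^{-L})\,t^j+(1+t)R(t).
\ee
In particular, at least $\dim\widetilde H_{j-1}(\Xr)$ solutions have Morse index $j$.
\end{thm}

The two theorems combine into a multiplicity result which is stable under perturbation. Set
\[
 \mathfrak n(\rho)=\max\Big\{|d_\rho|,\ \sum_{j\ge0}\dim\widetilde H_{j-1}(\Xr)\Big\}.
\]
This number does not depend on $\si$.

\begin{cor}\label{cor:mult}
Fix a family of type \textup{(W)} or \textup{(D)}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If $\rho$ is nonresonant, then \eqref{maineq} has at least $\mathfrak n(\rho)$ solutions for all $\si$ in an open set of full measure.
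\item For almost every $\si$, it has at least $\mathfrak n(\rho)$ solutions for all $\rho$ outside a closed set of measure zero.
\end{enumerate}
\end{cor}

Without negative exponents, the bound can be read off from the homology of $\Om$.

\begin{cor}\label{cor:growth}
Suppose that $\alpha_i\ge0$ for all $i$, and take $\F=\mathbb Z_2$. Put $b_1=\dim H_1(\Om)$ and $b_*=\sum_{j\ge2}\dim H_j(\Om)$. For nonresonant $\rho$ and $k=\lfloor r\rfloor$, the number $\mathfrak n(\rho)$ is at least the coefficient of $x^k$ in
\be\label{eq:series}
 (1-x)^{-b_1}\prod_{i\ge0}(1-x^{2^i})^{-b_*}.
\ee
If $b_*\ge1$, for instance if $\pa\Om$ is disconnected, then
\[
 \mathfrak n(\rho)\ge\exp\Big((1-o(1))\frac{(\ln\rho)^2}{2\ln2}\Big)\quad\text{as }\rho\to\infty .
\]
\end{cor}

\begin{rem}
Let $H\equiv1$, and let $\Om$ be a generic deformation of a spherical shell in $\R^3$. The degree is zero for all $k\ge2$, and one solution is known from \cite{EM15}. For $k=2,\dots,8$ we obtain at least $2,2,4,4,6,6,10$ solutions. In the singular examples of degree zero in \cite[Corollary~1.4]{AHWZ26}, we obtain at least $2\binom nk$ solutions, in the notation used there.
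\end{rem}

The proof of Theorem~\ref{thm:generic} does not depend on the conformal exponent or on the exponential nonlinearity. Let $P=\varnothing$, let $\gamma\in C^1(\R)$ be positive on $(0,\infty)$, and consider
\be\label{eq:local}
 -\Delta_pu=h(x)\gamma(u),\quad u>0\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om .
\ee
Nondegeneracy of a bounded solution is defined as before, with $\sB_u\phi=h\gamma'(u)\phi$.

\begin{thm}\label{thm:local}
Let $p>2$ and $N\ge2$, and fix a family of type \textup{(W)} or \textup{(D)}. For almost every $\si$, every bounded solution of \eqref{eq:local} with data $(\Om_\si,h_\si)$ is nondegenerate and isolated in $L^\infty$.
\end{thm}

\begin{rem}
We do not know whether $\sG_u$ depends continuously on $g$. Accordingly, we do not claim that nondegeneracy of all solutions is an open condition on the data; only the lower bound on their number is shown to be open. We also leave open whether Corollary~\ref{cor:mult} holds for all data.
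\end{rem}

We now describe the proofs. The guiding idea is to avoid any comparison between the linearized operators at two different solutions.

First, the difference of two solutions satisfies a linear equation whose coefficients are bounded below by $c|\nabla u|^{p-2}$, where $u$ is either one of them. Difference quotients at $u$ are therefore bounded in the single space $\Hu$. The compact embedding of this space comes from two test functions, of the kind used in \cite{T02} for the first eigenfunction. Together these facts give differentiability at each point.

Second, this is enough for transversality. At a solution where the linearization in the unknown and in $k$ parameters is onto, the solution set has a $k$-dimensional tangent plane. In equal dimensions, Sard's theorem needs no continuity of the tangent planes. When the domain is varied, surjectivity follows as in \cite{ST79} from a Hadamard formula and unique continuation. A sign argument on the boundary removes the nonlocal term of \eqref{maineq}.

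Third, we compute the critical groups of a nondegenerate solution by deforming $J_\rho$ to a convex functional minus a quadratic form of finite rank. The global Palais--Smale condition is not available for $J_\rho$. We restore it by a modification that changes neither the solutions nor the low sublevel. This step uses two nearby parameters, following an idea of Lucia \cite{L07} which also appears in \cite{ATW26}.

Section~\ref{sec:2} treats the linearization, Section~\ref{sec:3} the genericity argument, and Section~\ref{sec:4} the Morse theory. Section~\ref{sec:5} assembles the proofs of the results stated above.

\section{Linearization of the Dirichlet problem}\label{sec:2}
In this section $g$ is admissible, $u=Kg$ and $f=g\omega$. We have $u\in C(\bOm)$; see \cite[Section~2.1]{AHWZ26} for the case $P\ne\varnothing$. By \cite{Li88}, $u$ is locally of class $C^{1,\eta}$ in $\bOm\setminus P$. By \cite{V84}, $u>0$ in $\Om$ and $\pa_\nu u<0$ on $\pa\Om$, where $\nu$ is the outer normal. Put
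\[
 Z=\{x\in\Om\setminus P:\nabla u(x)=0\},\qquad \cR=\bOm\setminus(Z\cup P).
\]
The set $\cR$ is relatively open in $\bOm$ and contains $\pa\Om$. The form
\[
 \cQ(\phi)=\int_\Om|\nabla u|^{p-2}|\nabla\phi|^2
\]
satisfies $\cQ(\phi)\le\fa(\phi,\phi)\le(p-1)\cQ(\phi)$.

\subsection{A compact embedding}
\begin{lem}\label{lem:embed}
We have $E\subset\Hu\subset\sL$. Both inclusions are continuous, and the second is compact. The elements of $\Hu$ belong to $W^{1,2}_{loc}(\cR)$ and vanish on $\pa\Om$, and $\fa(\phi,\psi)=\int_\cR A_u\nabla\phi\cdot\nabla\psi$ on $\Hu$.
\end{lem}

\begin{proof}
\textbf{Step 1:} Two inequalities.

Let $\phi\in C_c^\infty(\Om)$ and put $\mathcal I(\phi)=\int_\Om|\nabla u|^p\phi^2$. Testing the equation with $\phi^2$ gives
\be\label{eq:hardy1}
 \int_\Om f\phi^2\le2\,\mathcal I(\phi)^{1/2}\cQ(\phi)^{1/2}.
\ee
Let $M=\max_{\supp\phi}u$. Testing with the nonnegative function $(M-u)\phi^2$ gives
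\[
 0\le-\mathcal I(\phi)+2\int_\Om(M-u)\phi\,|\nabla u|^{p-2}\nabla u\cdot\nabla\phi .
\]
By the Cauchy--Schwarz inequality,
\be\label{eq:hardy2}
 \mathcal I(\phi)\le4\Big(\osc_{\supp\phi}u\Big)^2\cQ(\phi).
\ee

Choose a collar $U$ of $\pa\Om$ with $\overline U\subset\cR$. Since $g$ is admissible,
\be\label{eq:collar}
 \|\phi\|^2\le C\int_\Om f\phi^2+C\int_U\phi^2 .
\ee
The last integral is at most $C\cQ(\phi)$ by Poincar\'e's inequality in $U$. Together with \eqref{eq:hardy1} and \eqref{eq:hardy2}, this gives $\|\phi\|^2\le C\cQ(\phi)$.

A Cauchy sequence for $\fa$ therefore converges in $\sL$ and in $W^{1,2}_{loc}(\cR)$. Since $A_u=0$ on $Z$, the norm of its limit is given by the integral over $\cR$. In particular, the map $\Hu\to\sL$ is injective. H\"older's inequality gives $E\subset\Hu$.

\textbf{Step 2:} Compactness.

Let $\phi_n\weak0$ in $\Hu$. We must show that $\|\phi_n\|\to0$, and by density we may take $\phi_n\in C_c^\infty(\Om)$. By Rellich's theorem, $\phi_n\to0$ in $L^2$ on compact subsets of $\cR$.

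Let $D\subset\bOm\setminus P$ be compact. The sequence is bounded in $L^2(D)$, and $D\cap\{|\nabla u|\ge\delta\}$ is a compact subset of $\cR$ for each $\delta>0$. Splitting $D$ accordingly and letting $\delta\to0$, we obtain
\be\label{eq:away}
 \int_D|\nabla u|^{p-2}\phi_n^2\to0,\qquad\text{and hence}\qquad\int_D|\nabla u|^p\phi_n^2\to0 .
\ee
For small $s>0$, let $\chi_i\in C_c^\infty(B_{2s}(y_i))$ be equal to one on $B_s(y_i)$. By \eqref{eq:away},
\[
 \limsup_n\cQ(\chi_i\phi_n)\le C\sup_n\cQ(\phi_n),
\]
provided $0\le\chi_i\le1$, with $C$ independent of $s$. Using \eqref{eq:away} again and applying \eqref{eq:hardy2} to $\chi_i\phi_n$, we find
\[
 \limsup_n\mathcal I(\phi_n)\le C\sum_{i=1}^m\Big(\osc_{B_{2s}(y_i)}u\Big)^2 .
\]
Since $u$ is continuous, the right-hand side tends to zero with $s$. Thus $\mathcal I(\phi_n)\to0$, and \eqref{eq:hardy1} and \eqref{eq:collar} give $\|\phi_n\|\to0$.
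\end{proof}

\subsection{Difference quotients}
In order to vary the domain later, we also perturb the operator. For a positive definite symmetric matrix $S$, put
\[
 a(S,\xi)=(S\xi\cdot\xi)^{(p-2)/2}S\xi .
\]
For a continuous field $S$ of such matrices on $\bOm$ and $\eta\in\sL$, let $K_S\eta\in E$ be the weak solution of $-\dv a(S,\nabla v)=\eta\omega$. Then $K_I=K$. By monotonicity, $(S,\eta)\mapsto K_S\eta$ is continuous with values in $E$.

\begin{lem}\label{lem:quotient}
Let $0<t_n\to0$. Suppose that $(S_n-I)/t_n\to\dot S$ uniformly and $(g_n-g)/t_n\weak\dot g$ in $\sL$. Put $\dot a=\frac{d}{dt}\big|_{t=0}a(I+t\dot S,\nabla u)$. Then
\[
 \frac{K_{S_n}g_n-u}{t_n}\to\phi\quad\text{strongly in }\sL,
\]
where $\phi\in\Hu$ is the unique solution of
\be\label{eq:linear}
 \fa(\phi,\psi)=(\dot g,\psi)-\int_\Om\dot a\cdot\nabla\psi\qquad\text{for all }\psi\in\Hu .
\ee
\end{lem}

\begin{proof}
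We have $|\dot a|\le C|\nabla u|^{p-1}$. By Lemma~\ref{lem:embed}, the right-hand side of \eqref{eq:linear} is therefore continuous on $\Hu$, and $\phi$ is well defined. Put $u_n=K_{S_n}g_n$, $\phi_n=(u_n-u)/t_n$, and
\[
 A_n=\int_0^1\pa_\xi a\big(S_n,\nabla u+s\nabla(u_n-u)\big)\,ds,\qquad
 F_n=\frac{a(S_n,\nabla u)-a(I,\nabla u)}{t_n}.
\]
The matrices $A_n$ are symmetric, and for large $n$
\be\label{eq:An}
 c\,(|\nabla u|+|\nabla u_n|)^{p-2}I\le A_n\le C(|\nabla u|+|\nabla u_n|)^{p-2}I .
\ee
Moreover, $|F_n-\dot a|\le o(1)|\nabla u|^{p-1}$. Subtracting the two equations gives
\be\label{eq:difference}
 \int_\Om A_n\nabla\phi_n\cdot\nabla\psi=\Big(\frac{g_n-g}{t_n},\psi\Big)-\int_\Om F_n\cdot\nabla\psi,\qquad\psi\in E .
\ee

Take $\psi=\phi_n$. By Lemma~\ref{lem:embed}, the right-hand side is at most $C\cQ(\phi_n)^{1/2}$. By \eqref{eq:An}, the left-hand side is at least $c\,\cQ(\phi_n)$. Hence
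\be\label{eq:bound}
 \cQ(\phi_n)+\int_\Om A_n\nabla\phi_n\cdot\nabla\phi_n\le C .
\ee
Using \eqref{eq:An} once more, we get $\int_\Om|\nabla(u_n-u)|^p\le Ct_n^2$. Thus $u_n\to u$ in $E$, and $A_n\to A_u$ in $L^1(\Om)$. Along a subsequence, $A_n\to A_u$ almost everywhere, and $\phi_n$ converges to some $\tilde\phi$ weakly in $\Hu$ and strongly in $\sL$.

Fix $\psi\in C_c^\infty(\Om)$ and $\delta>0$. Since $A_u=0$ on $Z$, Egorov's theorem gives a compact set $D\subset\cR$ on which $A_n\to A_u$ uniformly and such that $\int_{\Om\setminus D}|A_u|<\delta$. On $D$ we have $\nabla\phi_n\weak\nabla\tilde\phi$ in $L^2$, so
\[
 \int_DA_n\nabla\phi_n\cdot\nabla\psi\to\int_DA_u\nabla\tilde\phi\cdot\nabla\psi .
\]
On the complement, \eqref{eq:bound} and the Cauchy--Schwarz inequality give
\[
 \limsup_n\Big|\int_{\Om\setminus D}A_n\nabla\phi_n\cdot\nabla\psi\Big|\le C\limsup_n\Big(\int_{\Om\setminus D}|A_n|\Big)^{1/2}\le C\delta^{1/2}.
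\]
The same bound holds for the integral of $A_u\nabla\tilde\phi\cdot\nabla\psi$ over $\cR\setminus D$. Letting $\delta\to0$, we can pass to the limit in \eqref{eq:difference}. So $\tilde\phi$ satisfies \eqref{eq:linear} for $\psi\in C_c^\infty(\Om)$, and by density for all $\psi\in\Hu$. Therefore $\tilde\phi=\phi$, and the whole sequence converges.
\end{proof}

\subsection{Unique continuation from the boundary}
The critical set cannot shield a part of the domain from the boundary. This observation is due to Damascelli--Sciunzi \cite{DS04}. We include a proof which allows singular points.

\begin{lem}\label{lem:uc}
Assume that $f\in C^1(\bOm\setminus P)$. Then $u\in C^2(\cR)$. Let $\psi\in\Hu$ be a weak solution of
\[
 -\dv(A_u\nabla\psi)=W\psi+F\quad\text{in }\cR\cap\Om,\qquad W,F\in L^\infty_{loc}(\cR).
\]
Then $\psi\in C^1(\cR)$. If $F=0$ and $\pa_\nu\psi=0$ on $\pa\Om$, then $\psi=0$.
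\end{lem}

\begin{proof}
The equations for $u$ and $\psi$ are locally uniformly elliptic in $\cR$, so the regularity statements follow from the linear theory. In particular, $A_u\in C^1(\cR)$.

Suppose that $F=0$ and $\pa_\nu\psi=0$ on $\pa\Om$. Extend $A_u$ across $\pa\Om$ as a Lipschitz field, and extend $\psi$ and $W$ by zero. The equation still holds. Solutions of elliptic equations with Lipschitz leading coefficients and bounded potential have the unique continuation property \cite{GL87}. Hence $\psi$ vanishes on every component of $\cR$ that meets $\pa\Om$. By Lemma~\ref{lem:embed}, it remains to show that there are no other components.

Let $U$ be a component that does not meet $\pa\Om$. Then $\overline U\subset\Om$ and $\pa U\subset Z\cup P$. Since $f$ is locally bounded outside $P$, the field $X=|\nabla u|^{p-2}\nabla u$ belongs to $W^{1,2}_{loc}(\Om\setminus P)$ by \cite[Theorem~2.1]{CM18}. The function
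\[
 \eta_\var=\mathbf 1_U\min\{1,(|X|/\var-1)^+\}
\]
is locally Lipschitz in $\Om\setminus P$, and $|X\cdot\nabla\eta_\var|\le2|DX|\mathbf1_{\{\var\le|X|\le2\var\}}$. Test the equation with $\eta_\var\chi$, where $\chi\in C_c^\infty(\Om\setminus P)$, and let $\var\to0$. This gives
\[
 \int_Uf\chi=\int_UX\cdot\nabla\chi .
\]
If $P\neq\varnothing$, then $p=N$ and $P$ has zero $p$-capacity. In all cases we can therefore choose $0\le\chi_n\le1$ with $\chi_n\to1$ almost everywhere in $U$ and $\|\nabla\chi_n\|_{L^p(U)}\to0$. Since $X\in L^{p/(p-1)}(\Om)$, we obtain $\int_Uf=0$. This contradicts the positivity of $f$.
\end{proof}

\section{Generic nondegeneracy}\label{sec:3}
\subsection{A Sard lemma for sets with tangent planes}
Between spaces of equal dimension, Sard's theorem holds for maps that are merely differentiable; see \cite{Va66}. We need the following variant for subsets of a Hilbert space. No continuity or measurability of the planes $T_z$ is assumed.

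\begin{lem}\label{lem:sard}
Let $\mathcal Y$ be a separable Hilbert space, let $\pi:\mathcal Y\to\R^k$ be bounded and linear, and let $\mathcal D\subset\mathcal Y$. Suppose that for each $z\in\mathcal D$ there is a $k$-dimensional subspace $T_z$ such that $\pi(T_z)\ne\R^k$ and
\be\label{eq:tangent}
 \operatorname{dist}(z'-z,T_z)=o(|z'-z|)\quad\text{as }z'\to z\text{ in }\mathcal D .
\ee
Then $\pi(\mathcal D)$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
Let $\Pi_z$ be the orthogonal projection onto $T_z$. The orthogonal projections of rank $k$ form a separable set in the operator norm. Hence $\mathcal D$ is a countable union of bounded sets $\mathcal D'$, each with an orthogonal projection $\Pi$ of rank $k$ such that
\[
 \|\Pi-\Pi_z\|\le\tfrac14,\qquad|(\Id-\Pi_z)(z'-z)|\le\tfrac14|z'-z|\qquad\text{for }z,z'\in\mathcal D' .
\]
For the second condition, first group the points $z$ according to a radius within which it holds, and then divide each group into sets of smaller diameter.

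It follows that $|z'-z|\le2|\Pi(z'-z)|$ on $\mathcal D'$. Thus $\mathcal D'=\Gamma(D)$, where $D=\Pi(\mathcal D')$ is a bounded subset of a copy of $\R^k$ and $\Gamma$ is $2$-Lipschitz.

Fix $\var>0$ and $x\in D$. By \eqref{eq:tangent}, if $s=s_x\le1$ is small, then $\pi\Gamma(D\cap B_{5s}(x))$ lies in a ball of radius $Cs$ and within distance $\var s$ of a hyperplane. Its outer measure is therefore at most $C\var s^k$. Choose countably many disjoint balls $B_{s_x}(x)$ whose fivefold enlargements cover $D$. The sum of the numbers $s_x^k$ is bounded independently of $\var$. Hence $\pi(\mathcal D')$ has outer measure at most $C\var$ for every $\var>0$.
\end{proof}

\subsection{Variation of the weight and of the domain}
We treat \eqref{maineq} and \eqref{eq:local} together. Fix a family of type (W) or (D), with $\Phi_\si=\Id$ in the first case. The family is defined for $\si\in[-2,2]^\N$. Set
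\[
 S_\si=(\det D\Phi_\si)^{2/p}D\Phi_\si^{-1}D\Phi_\si^{-T},\qquad
 \kappa_\si=\omega^{-1}(\det D\Phi_\si)\,(h_\si\omega)\circ\Phi_\si .
\]
Since $\Phi_\si=\Id$ near $P$, the function $\kappa_\si$ is continuous and positive on $\bOm$. As maps into continuous functions, $S_\si$ and $\kappa_\si$ are continuous in $\si$ and of class $C^1$ in any finite number of its coordinates. Put
\[
 \cG(\kappa,u)=\rho\,\frac{\kappa e^u}{(\kappa,e^u)}\quad\text{for \eqref{maineq}},\qquad
 \cG(\kappa,u)=\kappa\,\gamma(u)\quad\text{for \eqref{eq:local}} .
\]
After composition with $\Phi_\si$, the equation with data $(\Om_\si,h_\si)$ becomes
\be\label{eq:fixed}
 \mathcal F(u,\si):=u-K_{S_\si}\cG(\kappa_\si,u)=0 .
\ee

The statements of this subsection concern one bounded positive solution $(u,\si)$. Composition with $\Phi_\si$ is an isomorphism of the corresponding function spaces. It turns the family into one based at $(\Om_\si,h_\si)$, with $V_j\circ\Phi_\si^{-1}$ in place of $V_j$, and the density assumptions are preserved. We may therefore suppose that $\si=0$.

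Let $f=g\omega$ be the right-hand side at $u$. It belongs to $C^1(\bOm\setminus P)$, and $g$ is admissible. Put
\[
 f'=f,\quad c(\psi)=\frac1\rho\int_\Om f\psi\quad\text{for \eqref{maineq}},\qquad
 f'=h\gamma'(u),\quad c(\psi)=0\quad\text{for \eqref{eq:local}} .
\]
In both cases $\omega\,\sB_u\psi=f'(\psi-c(\psi))$, and $\sB_u$ is bounded and self-adjoint on $\sL$. Let $\vartheta_j$ and $\dot a_j$ be the derivatives of $\ln\kappa_\si$ and of $a(S_\si,\nabla u)$ with respect to $\si_j$. Define
\be\label{eq:Lambda}
 \Lambda_j(\psi)=\int_\Om f\vartheta_j\,(\psi-c(\psi))-\int_\Om\dot a_j\cdot\nabla\psi,\qquad\psi\in\Hu ,
\ee
and let $\chi_j\in\Hu$ satisfy $\fa(\chi_j,\cdot)=\Lambda_j$. For $k\ge0$, we identify $\R^k$ with the first $k$ coordinates of $\si$ and put
\[
 \cL_k:\sL\times\R^k\to\sL,\qquad\cL_k(\phi,\tau)=\phi-\sG_u\sB_u\phi-\sum_{j\le k}\tau_j\chi_j .
\]
By Lemma~\ref{lem:embed}, this is a Fredholm operator of index $k$. The solution $u$ is nondegenerate exactly when $\cL_0$ is onto.

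\begin{lem}\label{lem:derivative}
Let $0<t_n\to0$, and let $\si_n=\si+t_n\tau_n$ with $\tau_n\to\tau$ in $\R^k$. Suppose that $u_n$ is bounded in $L^\infty$ and $(u_n-u)/t_n\weak\phi$ in $\sL$. Then
\[
 \frac{K_{S_{\si_n}}\cG(\kappa_{\si_n},u_n)-u}{t_n}\to\phi-\cL_k(\phi,\tau)\quad\text{strongly in }\sL .
\]
In particular, if $\mathcal F(u_n,\si_n)=0$, then $\cL_k(\phi,\tau)=0$ and $(u_n-u)/t_n\to\phi$ strongly.
\end{lem}

\begin{proof}
Write $\gamma(s)=e^s$ in the case of \eqref{maineq}. Then $\gamma(u_n)-\gamma(u)=\theta_n(u_n-u)$, where $\theta_n$ is bounded and converges in measure to $\gamma'(u)$. Hence $(\gamma(u_n)-\gamma(u))/t_n\weak\gamma'(u)\phi$ in $\sL$. It follows that $(\cG(\kappa_{\si_n},u_n)-g)/t_n$ converges weakly to the function $\dot g$ with
\[
 (\dot g,\psi)=(\sB_u\phi,\psi)+\sum_{j\le k}\tau_j\int_\Om f\vartheta_j\,(\psi-c(\psi)).
\]
Now apply Lemma~\ref{lem:quotient}.
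\end{proof}

The next proposition is the transversality statement.

\begin{prop}\label{prop:transverse}
For each bounded positive solution $(u,\si)$ there is $k$ such that $\cL_k$ is onto.
\end{prop}

\begin{proof}
\textbf{Step 1:} Reduction to the kernel.

The ranges of the operators $\cL_k$ are closed and increasing, and they have finite codimension. If none of them is $\sL$, some $\eta\ne0$ is orthogonal to all of them. Then $\eta=\sB_u\sG_u\eta$. So $\psi=\sG_u\eta\in\Hu$ is nonzero and satisfies
\be\label{eq:kernel}
 \fa(\psi,\phi)=\int_\Om f'(\psi-c)\phi\quad\text{for all }\phi\in\Hu,\qquad c=c(\psi).
\ee
Moreover, $\Lambda_j(\psi)=\fa(\chi_j,\psi)=(\eta,\chi_j)=0$ for all $j$. We show that these conditions force $\psi=0$.

For a family of type (W), we have $\vartheta_j=\zeta_j$ and $\dot a_j=0$. Density gives $f(\psi-c)=0$. Thus $\psi$ is constant, $\fa(\psi,\psi)=0$, and $\psi=0$. From now on the family is of type (D).

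\textbf{Step 2:} A Hadamard formula.

For a smooth field $V$ that vanishes near $P$, define $\dot a$, $\vartheta$ and $\Lambda_V$ as in \eqref{eq:Lambda}, using the deformation $\Id+tV$. They depend linearly and locally on $V$, except for the integration in $\Lambda_V$. With $\xi=V\cdot\nabla u$, we have
\[
 \vartheta=\frac{\dv(HV)}H,\qquad\dv(fV)=f\vartheta+f'\xi .
\]
By Lemma~\ref{lem:uc}, $u\in C^2(\cR)$ and $\psi\in C^1(\cR)$. We claim that
\be\label{eq:hadamard}
 \Lambda_V(\psi)=\int_{\pa\Om}(V\cdot\nu)\big(\pa_\nu u\;A_u\nabla\psi\cdot\nu-cf\big).
\ee
By a partition of unity, it is enough to consider two cases.

Suppose first that $V$ has compact support in $\Om\setminus P$. For small $t$, the map $\Psi_t=\Id+tV$ is a diffeomorphism of $\Om$. The function $u\circ\Psi_t$ solves the transformed equation with right-hand side $(\det D\Psi_t)\,f\circ\Psi_t$, whose derivative at $t=0$ is $\dv(fV)$. By Lemma~\ref{lem:quotient}, $\xi\in\Hu$ and
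\be\label{eq:xi}
 \int_\Om(A_u\nabla\xi+\dot a)\cdot\nabla\phi=\int_\Om\dv(fV)\,\phi\qquad\text{for all }\phi\in\Hu .
\ee
We can also take $\phi=\xi$ in \eqref{eq:kernel}. Since $\xi$ vanishes near $\pa\Om$, the result can be written as
\be\label{eq:green}
 \int_\Om A_u\nabla\psi\cdot\nabla\xi=\int_\Om f'(\psi-c)\xi+\int_{\pa\Om}\xi\,A_u\nabla\psi\cdot\nu .
\ee

Suppose next that $\supp V\cap\bOm\subset\cR$. Then $\xi\in C^1(\bOm)$, and \eqref{eq:green} is Green's formula in $\cR$. For $\phi\in C_c^\infty(\Om)$, we obtain \eqref{eq:xi} by applying the first case to $\chi V$, where $\chi\in C_c^\infty(\Om)$ equals one near $\supp\phi$. By density, \eqref{eq:xi} again holds for all $\phi\in\Hu$.

In both cases, take $\phi=\psi$ in \eqref{eq:xi} and use \eqref{eq:green}. This gives
\begin{align*}
 \Lambda_V(\psi)&=\int_\Om(f\vartheta+f'\xi)(\psi-c)-\int_\Om\dv(fV)\psi+\int_{\pa\Om}\xi\,A_u\nabla\psi\cdot\nu\\
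 &=-c\int_\Om\dv(fV)+\int_{\pa\Om}\xi\,A_u\nabla\psi\cdot\nu .
\end{align*}
Since $\xi=(V\cdot\nu)\pa_\nu u$ on $\pa\Om$, this is \eqref{eq:hadamard}.

\textbf{Step 3:} The Cauchy data of $\psi$.

By \eqref{eq:hadamard} and the density of the fields $V_j$,
\be\label{eq:overdetermined}
 A_u\nabla\psi\cdot\nu=\frac{cf}{\pa_\nu u}\quad\text{on }\pa\Om .
\ee
For \eqref{eq:local} we have $c=0$. For \eqref{maineq}, choose $\chi\in C_c^\infty(\Om)$ equal to one near $Z\cup P$. Add \eqref{eq:kernel} with $\phi=\chi$ to Green's formula for $1-\chi$. The result is
\[
 \int_{\pa\Om}A_u\nabla\psi\cdot\nu=-\int_\Om f(\psi-c)=0 .
\]
Since $f/\pa_\nu u<0$ on $\pa\Om$, equation \eqref{eq:overdetermined} gives $c=0$ in this case as well.

Both $u$ and $\psi$ vanish on $\pa\Om$, so $A_u\nabla\psi\cdot\nu=(p-1)|\nabla u|^{p-2}\pa_\nu\psi$ there. Hence $\pa_\nu\psi=0$ on $\pa\Om$, and $-\dv(A_u\nabla\psi)=f'\psi$ in $\cR\cap\Om$. Lemma~\ref{lem:uc} gives $\psi=0$.
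\end{proof}

\subsection{The exceptional set}
We now let $\rho$ vary as well; it plays no role in \eqref{eq:local}. Let $\mathcal N\subset(0,\infty)\times\cT$ be the set of pairs $(\rho,\si)$ for which \eqref{eq:fixed} has a degenerate bounded positive solution.

\begin{prop}\label{prop:null}
The set $\mathcal N$ has measure zero. For every $\rho$, its section $\{\si:(\rho,\si)\in\mathcal N\}$ also has measure zero.
\end{prop}

\begin{proof}
\textbf{Step 1:} Measurability.

For $M\in\N$, let $\mathcal S_M\subset\sL\times(0,\infty)\times\cT$ be the set of solutions $(u,\rho,\si)$ with $0\le u\le M$ and $u\ne0$. They are positive by the strong maximum principle. The map $\mathcal F$ is continuous for the norm of $\sL$ on sets that are bounded in $L^\infty$. Hence $\mathcal S_M$ is a Borel set.

Let $\mathcal O_k\subset\mathcal S_M$ be the subset on which $\cL_k$ is onto. For $\phi\in L^\infty$ and $\tau\in\R^k$, Lemma~\ref{lem:derivative} gives
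\[
 \cL_k(\phi,\tau)=\lim_{n\to\infty}n\,\mathcal F\Big(u+\frac\phi n,\si+\frac\tau n\Big).
\]
Thus $\cL_k(\phi,\tau)$ is a Borel function on $\mathcal S_M$. Choose a dense sequence $(z_j)$ in $\sL\times\R^k$ whose first components belong to $L^\infty$, and a dense sequence $(e_i)$ in $\sL$. Since $\cL_k$ has closed range, it is onto if and only if $\inf_j\|\cL_kz_j-e_i\|=0$ for all $i$. So $\mathcal O_k$ is a Borel set.

Let $\mathcal N_{M,k}$ be the projection of $\mathcal O_k\setminus\mathcal O_0$ to $(0,\infty)\times\cT$. This set and its sections are analytic. They are therefore measurable for the completed measures, by Lusin's theorem \cite[Theorem~21.10]{K95}. By Proposition~\ref{prop:transverse}, $\mathcal N$ is the union of the sets $\mathcal N_{M,k}$ with $M,k\ge1$.

\textbf{Step 2:} Finite-dimensional sections.

Fix $M$, $k$, $\rho$ and the coordinates $\si_j$ with $j>k$. Let $\mathcal D\subset\sL\times\R^k$ be the corresponding section of $\mathcal O_k\setminus\mathcal O_0$, and let $\pi$ be the projection to $\R^k$. For $z\in\mathcal D$, put $T_z=\ker\cL_k$. This space has dimension $k$, because $\cL_k$ is onto and has index $k$. It contains a nonzero vector $(\psi,0)$, because the solution is degenerate. Hence $\pi(T_z)\ne\R^k$.

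Let $z_n\to z$ in $\mathcal D$ with $z_n\neq z$, and put $t_n=|z_n-z|$. Every subsequence of $(z_n-z)/t_n$ has a weakly convergent subsequence. By Lemma~\ref{lem:derivative}, the convergence is strong and the limit lies in $T_z$. This proves \eqref{eq:tangent}, and Lemma~\ref{lem:sard} shows that $\pi(\mathcal D)$ is a null set.

Thus every section of $\mathcal N_{M,k}$ in the variables $\si_1,\dots,\si_k$ has measure zero. Both assertions follow from Step~1 and Fubini's theorem.
\end{proof}

\section{Morse theory}\label{sec:4}
In this section $p=N$ and we consider \eqref{maineq}. The solutions are the fixed points of the compact map $v\mapsto K\cG(h,v)$ on $E$, and $d_\rho$ is the associated degree on a large ball. We use the following results from \cite{AHWZ26}.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item If $v_n$ is bounded in $E$, $\lambda_n\to\lambda$ and $J_{\lambda_n}'(v_n)\to0$, then a subsequence converges in $E$. For $t>1$, the inverse of $-\Delta_N$ is continuous from $L^t(\Om)$ to $L^\infty(\Om)$. See \cite[Section~2.1]{AHWZ26}.
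\item The solutions whose parameters lie in a compact nonresonant set form a compact subset of $E$. See \cite[Theorem~2.1]{AHWZ26}.
\item If $\rho$ is nonresonant and $L$ is large, then $\widetilde H_j(\Xr)$ is a direct summand of $\widetilde H_j(J_\rho^{-L})$. If $\Xr$ is empty, then so is $J_\rho^{-L}$. See \cite[Lemma~3.2 and Proposition~3.2]{AHWZ26}.
\end{enumerate}

\subsection{Critical groups of nondegenerate solutions}
The critical groups of an isolated critical point $u$ of a functional $J$ are
\[
 C_j(J,u)=H_j\big(J^{J(u)}\cap U,\ (J^{J(u)}\cap U)\setminus\{u\}\big),
\]
where $U$ is any neighborhood of $u$. They are homotopy invariant in the following sense \cite{CG96,CH02}. Suppose that $s\mapsto I_s$ is a continuous path in $C^1$ on a closed ball about $u$, that each $I_s$ satisfies the Palais--Smale condition on the ball, and that $u$ is its only critical point there. Then $C_j(I_s,u)$ does not depend on $s$.

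\begin{prop}\label{prop:groups}
Let $u$ be a nondegenerate solution of \eqref{maineq}, with Morse index $\mu$. Then $u$ is isolated in $E$, and its fixed point index is $(-1)^\mu$. Moreover, $C_\mu(J_\rho,u)=\F$, and $C_j(J_\rho,u)=0$ for $j\ne\mu$.
\end{prop}

\begin{proof}
\textbf{Step 1:} A homotopy.

The form $(\sB_u\cdot,\cdot)$ is compact and nonnegative on $\Hu$. Choose an $\fa$-orthonormal basis $(e_i)$ with $(\sB_ue_i,\cdot)=\lambda_i\,\fa(e_i,\cdot)$. We can order it so that $\lambda_i>1$ for $i\le\mu$ and $0\le\lambda_i<1$ for $i>\mu$. For $i\le\mu$, put $\eta_i=\sB_ue_i/\lambda_i\in\sL$, so that $\sG_u\eta_i=e_i$. Define $\ell:\sL\to\R^\mu$ by $\ell_i(\phi)=(\eta_i,\phi)$. On $\Hu$ we have $\ell_i(\phi)=\fa(e_i,\phi)$.

With $g=\cG(h,u)$, the functional
\[
 \mathcal A(\phi)=Q(u+\phi)-Q(u)-(g,\phi)
\]
is convex on $E$ and positive for $\phi\ne0$. For $0\le s\le1$, put
\[
 I_s(u+\phi)=(1-s)J_\rho(u+\phi)+s\big(J_\rho(u)+\mathcal A(\phi)-|\ell(\phi)|^2\big).
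\]
The critical points of $I_s$ are the solutions of $v=Kg_s(v)$, where
\[
 g_s(v)=(1-s)\cG(h,v)+s\Big(g+2\sum_{i\le\mu}\ell_i(v-u)\eta_i\Big).
\]
Each $I_s'$ is a compact perturbation of $Q'$. So each $I_s$ satisfies the Palais--Smale condition on bounded sets.

We claim that $u$ is an isolated critical point, uniformly in $s$. Otherwise there are $s_n\to s$ and critical points $v_n\ne u$ of $I_{s_n}$ with $v_n\to u$ in $E$. Then $g_{s_n}(v_n)\to g$ in $\sL$. Since $\omega\in L^t(\Om)$ for some $t>1$, multiplication by $\omega$ maps $\sL$ continuously into $L^{t'}(\Om)$ for some $t'>1$. By (F1), $v_n\to u$ uniformly.

Put $t_n=\|v_n-u\|$, and assume that $(v_n-u)/t_n\weak\phi$ in $\sL$. As in Lemma~\ref{lem:derivative},
\[
 \frac{g_{s_n}(v_n)-g}{t_n}\weak(1-s)\sB_u\phi+2s\sum_{i\le\mu}\ell_i(\phi)\eta_i .
\]
By Lemma~\ref{lem:quotient}, $(v_n-u)/t_n\to\phi$ strongly. So $\phi$ is a nonzero element of the kernel of the form
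\[
 \fa(\phi,\psi)-(1-s)(\sB_u\phi,\psi)-2s\,\ell(\phi)\cdot\ell(\psi).
\]
This form is diagonal in the basis $(e_i)$. Its entries are $1-(1-s)\lambda_i-2s<0$ for $i\le\mu$, and $1-(1-s)\lambda_i>0$ for $i>\mu$. Its kernel is therefore trivial, and the claim follows. We may now compute the critical groups and the fixed point index at $s=1$.

\textbf{Step 2:} The critical groups of the model.

Approximate $e_1,\dots,e_\mu$ in $\Hu$ by test functions and take suitable linear combinations. This gives a linear map $T:\R^\mu\to C_c^\infty(\Om)$ with $\ell(Tz)=z$ and $\fa(Tz,Tz)\le\frac32|z|^2$. Since $\mathcal A(Tz)=\frac12\fa(Tz,Tz)+o(|z|^2)$, there is $\var>0$ such that $\mathcal A(Tz)\le|z|^2$ for $|z|\le\var$.

Use the neighborhood $\{u+\phi:|\ell(\phi)|\le\var\}$ of $u$. Then $C_j(I_1,u)=H_j(Y,Y\setminus\{0\})$, where
\[
 Y=\{\phi\in E:|\ell(\phi)|\le\var,\ \mathcal A(\phi)\le|\ell(\phi)|^2\}.
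\]
The fiber of $Y$ over $z=\ell(\phi)$ is convex and contains $Tz$. The fiber over zero is $\{0\}$. Hence $(1-t)\phi+tT\ell(\phi)$ deforms the pair $(Y,Y\setminus\{0\})$ onto a copy of the pair formed by a closed $\mu$-ball and the punctured ball. This gives the stated groups.

\textbf{Step 3:} The fixed point index of the model.

At $s=1$ and in the variable $\phi=v-u$, the fixed point map is $\Gamma\circ\ell$, where
\[
 \Gamma(z)=K\Big(g+2\sum_{i\le\mu}z_i\eta_i\Big)-u .
\]
By the commutativity of the fixed point index \cite{GD03}, its index at zero is that of $\ell\circ\Gamma:\R^\mu\to\R^\mu$. By Lemma~\ref{lem:quotient}, the latter map is differentiable at zero, with derivative $z\mapsto2\ell(\sum_iz_ie_i)=2z$. Its index is $(-1)^\mu$.
\end{proof}

\subsection{Restoring the Palais--Smale condition}
\begin{prop}\label{prop:PS}
Let $\rho$ be nonresonant. For all large $L$ there is $\widetilde J\in C^1(E)$ with the following properties.
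\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item We have $\widetilde J^{-L}=J_\rho^{-L}$.
\item The critical points of $\widetilde J$ in $\{\widetilde J\ge-L\}$ are the solutions of \eqref{maineq}. Near each of them, $\widetilde J=J_\rho>-L+1$.
\item Every sequence in $\{\widetilde J\ge-L\}$ with $\widetilde J'\to0$ has a convergent subsequence.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $0<\rho'<\rho$ such that $[\rho',\rho]$ contains no resonant value. By (F2), the set $\mathcal K$ of solutions with parameters in $[\rho',\rho]$ is compact. Choose $L$ and $C$ such that $J_\rho>-L+1$ and $J_{\rho'}<C$ on $\mathcal K$. The identity
\[
 (\rho-\rho')Q=\rho J_{\rho'}-\rho'J_\rho
\]
shows that $\{J_\rho\ge-L,\ J_{\rho'}\le b\}$ is bounded for every $b$. By (F1), the numbers
\[
 \delta(b)=\inf\big\{\|J_\lambda'(v)\|_{E^*}:\ \lambda\in[\rho',\rho],\ J_\rho(v)\ge-L,\ C\le J_{\rho'}(v)\le b\big\}
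\]
are positive, possibly infinite. They are nonincreasing in $b$. So there is a nondecreasing function $\chi\in C^1(\R)$ with $\chi=1$ on $(-\infty,C]$ and $\chi(b)\delta(b)\ge1$ for $b\ge C+1$. Put
\[
 \widetilde J=-L+(J_\rho+L)\,\chi(J_{\rho'}).
\]
Property (i) is clear, and $\widetilde J=J_\rho$ near $\mathcal K$.

On the set $\{\widetilde J\ge-L\}=\{J_\rho\ge-L\}$, we have
\[
 \widetilde J'=\chi(J_{\rho'})\,J_\rho'+(J_\rho+L)\,\chi'(J_{\rho'})\,J_{\rho'}' ,
\]
and both coefficients are nonnegative. Since $J_\lambda'$ is affine in $\lambda$, it follows that $\widetilde J'(v)=\theta J_\lambda'(v)$ for some $\lambda\in[\rho',\rho]$ and $\theta\ge\chi(J_{\rho'}(v))\ge1$. A critical point of $\widetilde J$ in this set therefore lies in $\mathcal K$, which proves (ii).

Moreover, $\|\widetilde J'\|_{E^*}\ge1$ at all points of the set where $J_{\rho'}\ge C+1$. A sequence as in (iii) is thus bounded, and it has a convergent subsequence by (F1).
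\end{proof}

\section{Proof of main results}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
The embedding is Lemma~\ref{lem:embed}. It shows that $\sG_u$ is well defined and compact. The identity $(\sG_u\eta,\eta')=\fa(\sG_u\eta,\sG_u\eta')$ shows that it is self-adjoint.

Let $0\ne\eta_n\to0$ in $\sL$, and put $t_n=\|\eta_n\|$. Every subsequence has a further subsequence along which $\eta_n/t_n\weak\dot g$ for some $\dot g\in\sL$. By Lemma~\ref{lem:quotient} with $S_n=I$, we have $(K(g+\eta_n)-Kg)/t_n\to\sG_u\dot g$. By compactness, $\sG_u\eta_n/t_n$ has the same limit. Hence
\[
 \|K(g+\eta_n)-Kg-\sG_u\eta_n\|=o(\|\eta_n\|).\qedhere
\]
\end{proof}

The two genericity theorems follow from the results of Section~\ref{sec:3}.

\begin{proof}[Proof of Theorems~\ref{thm:generic} and~\ref{thm:local}]
All solutions of \eqref{maineq} are bounded and positive. The nondegeneracy statements therefore follow from Proposition~\ref{prop:null}, together with Fubini's theorem for the last assertion of Theorem~\ref{thm:generic}.

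Suppose that a bounded solution $u$ of \eqref{eq:local} is a uniform limit of solutions $u_n\ne u$. Apply Lemma~\ref{lem:derivative} to a subsequence, with $k=0$ and $t_n=\|u_n-u\|$. It produces a unit vector in the kernel of $\cL_0$. So a nondegenerate solution is isolated.
\end{proof}

Next we apply classical Morse theory to the modified functional.

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
The solution set is compact by (F2) and discrete by Proposition~\ref{prop:groups}. So it is finite. Additivity of the degree and Proposition~\ref{prop:groups} give \eqref{eq:count}.

Let $\widetilde J$ be as in Proposition~\ref{prop:PS}, and let $b>-L+1$ exceed all its critical values. The norm of $\widetilde J'$ has a positive lower bound on $\{-L\le\widetilde J\le-L+1\}$ and on $\{\widetilde J\ge b\}$. Hence $J_\rho^{-L}$ is a deformation retract of $\widetilde J^{-L+1}$, and $\widetilde J^b$ is a deformation retract of $E$. Since $E$ is contractible,
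\[
 H_j(\widetilde J^b,\widetilde J^{-L+1})\cong H_j(E,J_\rho^{-L})\cong\widetilde H_{j-1}(J_\rho^{-L}).
\]
The functional $\widetilde J$ is of class $C^1$. It satisfies the Palais--Smale condition at all levels in $[-L+1,b]$, and it has finitely many critical points at these levels. The Morse relations \cite[Chapter~I, Section~4]{C93} therefore give
\[
 \sum_u\sum_j\dim C_j(\widetilde J,u)\,t^j=\sum_j\dim H_j(\widetilde J^b,\widetilde J^{-L+1})\,t^j+(1+t)R(t),
\]
where $R$ has nonnegative integer coefficients. Since $\widetilde J=J_\rho$ near each solution, Proposition~\ref{prop:groups} turns this into \eqref{eq:morse}. The last assertion follows from (F3).
\end{proof}

The lower bound is stable because each solution has a nonzero index.

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Let $(\rho,\si)\notin\mathcal N$, with $\rho$ nonresonant. By Theorem~\ref{thm:morse}, there are at least $\mathfrak n(\rho)$ solutions. By Proposition~\ref{prop:groups}, each is an isolated fixed point of index $\pm1$.

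The maps $v\mapsto K_{S_\si}\cG(\kappa_\si,v)$ are compact on $E$. They depend continuously on $(\rho,\si)$, uniformly on bounded sets. For all nearby pairs $(\rho,\si)$ there is thus a fixed point in each of $\mathfrak n(\rho)$ disjoint balls. The function $\mathfrak n$ is locally constant on the nonresonant parameters, and the resonant parameters form a locally finite set.

Consequently, the lower bound holds on an open subset of $(0,\infty)\times\cT$ which contains all nonresonant pairs outside $\mathcal N$. Both assertions now follow from Proposition~\ref{prop:null}.
\end{proof}

The last proof is a computation with known results on symmetric products. For the two-sphere, compare \cite{DM10}.

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The case $k=0$ is clear. For $k\ge1$, the space $\Xr$ is the barycenter space $B_k(\bOm)$ of probability measures with at most $k$ atoms. For a connected finite complex $Y$, let $\overline{SP}{}^kY=SP^kY/SP^{k-1}Y$ be the reduced symmetric product, with $\overline{SP}{}^0Y=\mathbb S^0$. Put
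\[
 \Pi_Y(x)=\sum_{k\ge0}\dim\widetilde H_*(\overline{SP}{}^kY;\mathbb Z_2)\,x^k .
\]
Kallel--Karoui \cite[Theorem~1.1]{KK11} proved that $\Sigma B_k(X)\simeq\overline{SP}{}^k(\Sigma X)$, where $\Sigma$ denotes suspension. The total reduced Betti number of $\Xr$ is therefore the coefficient of $x^k$ in $\Pi_{\Sigma\bOm}$.

By Dold's theorem and Steenrod's splitting \cite{D58}, the series $\Pi_Y$ depends only on the mod~$2$ homology of $Y$. We may thus replace $\Sigma\bOm$ by a wedge of $b_1$ spheres of dimension two and $b_*$ spheres of dimension at least three. The decomposition
\[
 \overline{SP}{}^k(Y\vee Y')=\bigvee_{i=0}^k\overline{SP}{}^iY\wedge\overline{SP}{}^{k-i}Y'
\]
gives $\Pi_{Y\vee Y'}=\Pi_Y\Pi_{Y'}$. Since $SP^k\mathbb S^2=\mathbb{CP}^k$, we have $\Pi_{\mathbb S^2}=(1-x)^{-1}$.

For $n\ge3$, Nakaoka \cite{N58} showed that the reduced mod~$2$ cohomology of $\overline{SP}{}^k\mathbb S^n$ has as a basis the monomials of rank $k$ in the standard polynomial generators of $H^*(K(\mathbb Z,n);\mathbb Z_2)$. These generators include the fundamental class $\iota$, of rank one, and the classes $Sq^{2^i}\cdots Sq^4Sq^2\iota$, of rank $2^i$, for $i\ge1$. Hence $\Pi_{\mathbb S^n}$ dominates $\prod_{i\ge0}(1-x^{2^i})^{-1}$ coefficientwise. This proves the bound by \eqref{eq:series}.

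The coefficient of $x^k$ in the last product is the number of partitions of $k$ into powers of two. By Mahler's theorem \cite{M40}, its logarithm is asymptotic to $(\ln k)^2/(2\ln2)$. This gives the final estimate.
\end{proof}

\end{document}
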